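\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newenvironment{psm}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\OO}{\mathcal O}
\newcommand{\ok}{\mathcal O_K}
\newcommand{\fl}{\mathfrak l}
\newcommand{\ml}{\bmod \mathfrak l}
\newcommand{\nl}{\not\equiv 0 \bmod \mathfrak l}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}

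\title[Fourier coefficients of Siegel modular forms $\bmod\,\ell$]{A short proof of a theorem of B\"ocherer and Das on Fourier coefficients of Siegel modular forms $\bmod\,\ell$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ocherer and Das bounded from below the number of discriminants (arbitrary, square-free or prime) at which a Siegel modular form has a Fourier coefficient that is non-zero $\bmod\,\ell$. We give a short proof of all parts of their theorem. The existence theorem for fundamental Fourier coefficients, on which their proof rests, is replaced by a one-page descent using translations and a single modular substitution. The sieve theory behind the case of even degree is replaced by one application of Sturm's bound, which also improves $\sqrt x/\log\log x$ to the sharp order $\sqrt x$.
\end{abstract}

\maketitle

\section{Introduction}

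The purpose of this note is to simplify the proof of the theorem of B\"ocherer and Das \cite[Theorem~4.9]{BD} on non-zero Fourier coefficients $\bmod\,\ell$ of Siegel modular forms. Two lines of work meet in that theorem. Over $\C$, Siegel modular forms are detected by their primitive coefficients \cite{Za,Ya} and, under suitable hypotheses, by their fundamental ones \cite{Sa,BDf}. Modulo $\ell$, Serre \cite{Se} counted the non-zero coefficients of an elliptic eigenform, and Bella\"iche, Green and Soundararajan \cite{Be,BS,BGS} treated general elliptic forms.

Let $F$ be a Siegel modular form of degree $n$, weight $k$ and level $\Gamma_1(N)$ with coefficients in the ring of integers of a number field. Let $\fl$ be a prime above an odd prime $\ell$. Write $\pi_F(x)$ for the set of discriminants $d_T\le x$ of positive definite $T$ with $a_F(T)\nl$. If there is at least one such $T$, we show in Theorem~\ref{main} that
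\begin{equation}\label{intro1}
\#\pi_F(x)\gg x/(\log x)^{3/4}\quad(n\text{ odd}),\qquad \#\pi_F(x)\gg\sqrt x\quad(n\text{ even}).
\end{equation}
If moreover $n$ is odd, $N=1$ and $\ell$ is large in terms of $F$, then
\begin{equation}\label{intro2}
\#\pi_F(x;\mathrm{sf})\gg x/(\log x)^{3/4},\qquad \#\pi_F(x;\mathrm{pr})\gg x/\log x,
\end{equation}
where only odd square-free, respectively odd prime, discriminants are counted. The square-free bound is the result that the authors of \cite{BD} name as their main motivation. Their theorem has $\sqrt x/\log\log x$ in \eqref{intro1}, and assumes $k\ge (n+3)/2$ in \eqref{intro2}.

The proof in \cite{BD} draws on four substantial papers. It uses the main theorem of \cite{BDf}, which is proved by induction on the degree through vector-valued forms and the Rankin--Selberg method in half-integral weight. It uses the asymptotic formulas of \cite{BS} and \cite[Theorem~I]{Be}. It uses the main theorem of \cite{BGS}, which needs an upper bound sieve and zero density estimates. It also needs a theory of oldforms $\ml$. None of these results is used here. B\"ocherer and Das remark that a proof independent of \cite{BDf} would be desirable.

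The closest earlier work is that of Narahara \cite{Na}, who finds non-zero coefficients of prime discriminant for cusp forms of odd degree over $\C$, including vector-valued forms, with a version for all congruence subgroups. There the induction on the degree is already avoided: the Weil representation is used to control the ``adjoint content'' of the index $T$. Our Proposition~\ref{descent} serves the same purpose for scalar-valued forms of level one. Its proof needs no Weil representation, no theta decomposition and no cuspidality.

In the first half of the note (section~\ref{ellsec}) we prove the lower bounds we need for elliptic forms. In integral weight the ideas are those of \cite{Se,Be,BS}: Hecke operators are traces of Frobenius elements, and one multiplies by those that are units. A lower bound needs very little of that theory. In half-integral weight we multiply together the parts of a form lying in the residue classes of one square class $\bmod\,p$, and apply Sturm's bound to the product. Such products, and the permutation of their factors, come from Radu's work on partition congruences \cite{Ra1,Ra2}. A related bound for a sum of least exponents appears in \cite{Mu}.

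The second half (section~\ref{siegelsec}) contains the descent. We take a non-zero coefficient whose index is as non-degenerate as possible modulo all primes. If its radical $\bmod\,p$ had dimension at least two, part of a Fourier--Jacobi coefficient would acquire periods with arbitrarily high powers of $p$ in the denominator, which is impossible. The passage from one period of a Jacobi form to the conjugate period is familiar from \cite{EZ,SZ}. Restricting the indices to a congruence class is a device of B\"ocherer and Nagaoka \cite{BN}, also used in \cite{BD}.

The proof of Theorem~\ref{main} quotes only the five classical facts (A)--(E) of section~\ref{prelim}. As a by-product we recover the two-sided elliptic estimate stated in the introduction of \cite{BD} (Corollary~\ref{twosided}). We do not reprove the other results of that paper.

\section{Setting and notation}\label{prelim}

Throughout, $K$ is a number field and $\fl\subset\ok$ is a prime above an odd prime $\ell$. We may always enlarge $K$ and replace $\fl$ by a prime above it. Lower bounds are for large $x$, with constants depending on the form and on $\fl$. We put $e(z)=\exp(2\pi iz)$ and $q=e(\tau)$. For an elliptic form $f=\sum a(f,m)q^m$ let
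\[
\pi(f,x)=\{1\le m\le x\mid a(f,m)\nl\},
\]
and let $\ord_\fl f$ be the least $m\ge0$ with $a(f,m)\nl$. Half-integral weight refers to the multiplier of $\theta(\tau)=\sum_{m\in\Z}q^{m^2}$.

Let $\Lambda_n$ be the set of half-integral positive semi-definite matrices of size $n$, and $\Lambda_n^+$ the subset of definite ones. We write $T[v]=v^tTv$. The discriminant $d_T$ is $\det(2T)$ for even $n$ and $\frac12\det(2T)$ for odd $n$; this is the normalisation of the determinant used in the proofs of \cite{BD}. As there, $\Gamma_1^n(N)$ consists of the $\begin{psm}A&B\\C&D\end{psm}\in\mathrm{Sp}(n,\Z)$ with $C\equiv0$ and $\det A\equiv\det D\equiv1\bmod N$. A form
\[
F(Z)=\sum_{T\in\Lambda_n}a_F(T)e(\tr TZ)\in M_k^n(\Gamma_1(N))
\]
satisfies $a_F(T[U])=a_F(T)$ for $U\in\SL(n,\Z)$. It is \emph{non-singular $\ml$} if its coefficients lie in $\ok$ and $a_F(T)\nl$ for some $T\in\Lambda_n^+$. We abbreviate
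\[
(r,\mu,S)=\begin{pmatrix}r&\mu^t/2\\ \mu/2&S\end{pmatrix}\qquad(r\in\Z,\ \mu\in\Z^{n-1}).
\]

We use the following facts.

\smallskip
\noindent(A) \emph{Integrality} \cite[\S12]{DI}. For an integer $w\ge1$, the forms with coefficients in $\Z$ span $M_w(\Gamma_1(M))$, and the Hecke and diamond operators preserve them. So a diamond operator preserves both the property of having coefficients in $\ok$ and that of being non-zero $\ml$.

\smallskip
\noindent(B) \emph{Sturm's bound} \cite{St}. Let $\Gamma\supset\Gamma_1(M)$ be a subgroup of $\SL(2,\Z)$, and let $w$ be an integer. If $g\in M_w(\Gamma)$ has coefficients in $\ok$ and $g\nl$, then $\ord_\fl g\le\frac w{12}[\SL(2,\Z):\Gamma]$.

\smallskip
\noindent(C) \emph{Galois representations} \cite[Th\'eor\`emes 4.1 and 6.1]{DS}. For an integer $\kappa\ge1$, the operators $T(m)$ with $(m,M)=1$ are simultaneously diagonalisable on $M_\kappa(\Gamma_1(M))$. Let $G$ be the Galois group of the maximal extension of $\Q$ unramified outside $M\ell\infty$. To an eigenform with eigenvalues $b(m)$ and character $\chi$ is attached a continuous odd representation $\rho\colon G\to\mathrm{GL}(2,\overline\Q_\ell)$ with
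\[
\tr\rho(\Frob_p)=b(p),\qquad\det\rho(\Frob_p)=\chi(p)p^{\kappa-1}\qquad(p\nmid M\ell).
\]

\smallskip
\noindent(D) \emph{Chebotarev's theorem and Landau's method} \cite[\S\S1--2]{Se}. Let $P$ be, up to a finite set, the set of primes whose Frobenius lies in a given union of conjugacy classes of a finite Galois group over $\Q$, of proportion $\delta>0$. Then $P$ has $\sim\delta x/\log x$ elements up to $x$. The number of square-free $m\le x$ with all prime factors in $P$ is $\asymp x/(\log x)^{1-\delta}$.

\smallskip
\noindent(E) \emph{Theta components} (\cite[\S3]{Zi}, with the transformation formula of \cite[\S2]{Sh}). Let $n\ge2$, $F\in M_k^n(\Gamma_1(N))$, $S\in\Lambda_{n-1}^+$ and $D=\det(2S)$. Put
\begin{equation}\label{Hmu}
H_\mu(\tau)=\sum_{T=(r,\mu,S)}a_F(T)\,q^{d_T},
\end{equation}
the sum being over $r$. This series depends only on $\mu\bmod 2S\Z^{n-1}$. It equals $h_\mu(D\tau)$ for odd $n$ and $h_\mu(2D\tau)$ for even $n$, where $h_\mu$ is a theta component of the $S$-th Fourier--Jacobi coefficient of $F$. It lies in $M_\kappa(\Gamma_1(M))$ for some $M$, with $\kappa=k-(n-1)/2$. If $N=1$ and $n,D$ are odd, then
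\begin{equation}\label{diamond}
H_\mu|_\kappa\begin{psm}a&b\\c&d\end{psm}=\chi_S(d)H_{a\mu}\qquad\text{for }\begin{psm}a&b\\c&d\end{psm}\in\Gamma_0(D^2),
\end{equation}
where $\chi_S=\bigl(\frac{(-1)^{(n-1)/2}D}{\cdot}\bigr)$ is a character $\bmod\,D$.

\section{Elliptic modular forms}\label{ellsec}

\subsection{Integral weights}

\begin{prop}\label{integral}
Let $\kappa\ge1$ be an integer and let $f\in M_\kappa(\Gamma_1(M))$ have coefficients in $\ok$. Suppose that $a(f,m_0)\nl$ for some $m_0\ge1$.

(i) We have $\#\pi(f,x)\gg x/(\log x)^{3/4}$.

(ii) If $(m_0,M\ell)=1$, the same bound holds for the odd square-free elements of $\pi(f,x)$.

(iii) If $(m_0,M\ell)=1$ and $f$ has a character, then $\pi(f,x)$ contains $\gg x/\log x$ primes.
\end{prop}

\begin{proof}
Write $f=g_1+\dots+g_s$, where the $g_i$ are eigenforms as in (C) with distinct systems of eigenvalues $b_i$, characters $\chi_i$ and representations $\rho_i$. By (A) we may assume that $K$ contains the eigenvalues, character values and coefficients of the $g_i$. Let $\OO$ be the completion of $\ok$ at $\fl$, and put $b(m)=(b_i(m))_i\in\OO^s$.

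Factor $m_0=m_1m_2$ with $m_1\mid(M\ell)^\infty$ and $(m_2,M\ell)=1$. The linear form $\lambda(u)=\sum_ia(g_i,m_1)u_i$ on $\OO^s$ satisfies
\begin{equation}\label{lambda}
\lambda(b(m))=a(f,m_1m)\qquad\text{for }(m,M\ell)=1.
\end{equation}

Let $A\subset\OO^s$ be the $\OO$-span of the $b(m)$ with $m$ square-free and prime to $2M\ell$. Like every submodule of $\OO^s$, it is closed and finitely generated, say by $b(n_1),\dots,b(n_h)$ with $n_j$ of this kind. Put
\[
t(\sigma)=(\tr\rho_i(\sigma))_i,\qquad\omega(\sigma)=(\det\rho_i(\sigma))_i=\tfrac12\bigl(t(\sigma)^2-t(\sigma^2)\bigr).
\]
By Chebotarev's theorem, any product $t(\sigma_1)\cdots t(\sigma_r)$ is a limit of products $b(p_1)\cdots b(p_r)$ with distinct large primes $p_j$. Hence $A$ is the $\OO$-algebra generated by $t(G)$. It contains $\omega(G)$, and so, by the Hecke recursion, every $b(m)$ with $(m,M\ell)=1$. By \eqref{lambda}, $\lambda(A)\subset\OO$ and $\lambda(b(m_2))$ is a unit.

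Thus $I=\{u\in A\mid\lambda(uA)\subset\fl\OO\}$ is a proper ideal of $A$. As $\OO^s$ is finite over $A$, every maximal ideal of $A$ comes from one of $\OO^s$. So there is an $i$ with $I\subset\{u\mid u_i\in\fl\OO\}$. Let
\[
P_i=\{p\nmid M\ell\mid b_i(p)\nl\}.
\]
If $m$ is a square-free product of primes in $P_i$ not dividing $2n_1\cdots n_h$, then $b(m)\notin I$. Therefore
\begin{equation}\label{hit}
a(f,m_1n_jm)=\lambda\bigl(b(n_j)b(m)\bigr)\nl\qquad\text{for some }j\le h.
\end{equation}

The set $P_i$ has density at least $1/4$. Indeed, let $\overline G\subset\mathrm{GL}(2,\overline\F_\ell)$ be the finite image of a reduction of $\rho_i$, and choose at most four elements $y_\nu\in\overline G$ with the same linear span as $\overline G$. For $y\in\overline G$ we have $\tr(yy^{-1})=2\ne0$, so $\tr(yy_\nu)\ne0$ for some $\nu$. Thus four translates of the set of elements of non-zero trace cover $\overline G$.

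An integer arises in \eqref{hit} from at most $h$ pairs $(j,m)$, so (D) gives (i). In case (ii) we have $m_1=1$, and the integers $n_jm$ are odd and square-free.

In case (iii) all $\chi_i$ are equal, so $\omega$ takes scalar values. The identities
\[
t(\sigma)t(\sigma')=t(\sigma\sigma')+\omega(\sigma')\,t(\sigma\sigma'^{-1}),\qquad t(1)=2
\]
show that the linear span of $t(G)$ is already an algebra, hence equal to $A$. So the continuous class function $\lambda\circ t\ml$ is not identically zero. Its value at $\Frob_p$ is $a(f,p)\ml$, and (D) applies.
\end{proof}

The next statement is not needed for Theorem~\ref{main}. Its hypothesis is implied by the condition $\fl\nmid\mathcal L$ of \cite{BD}.

\begin{cor}\label{twosided}
Let $f$ be as in Proposition~\ref{integral}. Suppose that the systems $(b_i(p))_{p\nmid M}$ remain pairwise distinct $\ml$. Then $\#\pi(f,x)\asymp x/(\log x)^\alpha$ for some $0<\alpha\le3/4$.
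\end{cor}

\begin{proof}
The span $A'$ of all $b(m)$ with $(m,M)=1$ is a ring. If $\ell\mid M$, it is $A$. Otherwise it is $A[b(\ell)]$ by the Hecke recursion, because $(\chi_i(\ell))_i=p^{1-\kappa}\omega(\Frob_p)\in A$ for a prime $p\equiv\ell\bmod M$ with $p\ne\ell$. By hypothesis $A'$ maps onto $(\OO/\fl\OO)^s$, so $A'=\OO^s$ by Nakayama's lemma. Writing the $i$-th unit vector as a finite sum $\sum_j\beta_jb(n'_j)$ with $\beta_j\in\OO$, we get
\[
a(g_i,m')\,b_i(m)=\sum_j\beta_j\,a(f,m'n'_jm)\qquad\Bigl(m'\mid M^\infty,\ \bigl(m,M\textstyle\prod_jn'_j\bigr)=1\Bigr).
\]
Taking $m=1$ shows that all coefficients of $g_i$ of positive index are $\fl$-integral.

Among the $i$ for which some $a(g_i,m')$ is a unit, let $1-\alpha$ be the largest density of $P_i$. Then $\alpha\le3/4$, and $\alpha>0$ because complex conjugation has trace zero. The displayed identity and (D) give the lower bound. Conversely, each element of $\pi(f,x)$ lies in $\pi(g_i,x)$ for one of these $i$. So it is a square-free product of primes in $P_i$, times a square-full number, times a divisor of $M\ell$. Summing (D) over the last two factors gives the upper bound.
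\end{proof}

\subsection{Half-integral weights}

\begin{prop}\label{half}
Let $\kappa\in\frac12+\Z$ be positive, let $4\mid M$, and let $f\in M_\kappa(\Gamma_1(M))$ have coefficients in $\ok$. If $a(f,m_0)\nl$ for some $m_0\ge1$, then $\#\pi(f,x)\gg\sqrt x$.
\end{prop}

\begin{proof}
Let $p\nmid M\ell m_0$ be a prime. Put $\Gamma=\Gamma_1(M)\cap\Gamma_0(p^2)$, $w=\kappa+\frac12$ and
\[
g(\tau)=f(\tau)\theta(p^2\tau)\in M_w(\Gamma).
\]
For $u\bmod p$ let $f_u,g_u$ be the parts of $f,g$ with exponents $\equiv u\bmod p$. With $t_j=\begin{psm}1&j/p\\0&1\end{psm}$ we have
\[
g_u=f_u\cdot\theta(p^2\tau)=\frac1p\sum_{j\bmod p}e(-uj/p)\,g|_wt_j.
\]
If $\gamma=\begin{psm}a&b\\c&d\end{psm}\in\Gamma$, multiplying out shows that $t_j\gamma t_{jd^2}^{-1}\in\Gamma$. Hence
\begin{equation}\label{perm}
g_u|_w\gamma=g_{ua^2}.
\end{equation}
So $g_u\in M_w(\Gamma_1(Mp^2))$, and $\gamma$ acts on it as a diamond operator. The entry $a$ can be any unit $\bmod\,p$.

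Let $U$ be the set of the $(p-1)/2$ non-zero classes $m_0a^2\bmod p$. Since $g_{m_0}\nl$, \eqref{perm} and (A) show that $g_u\nl$ for all $u\in U$. The numbers $\nu_u=\ord_\fl g_u=\ord_\fl f_u$ are positive indices at which $f$ is non-zero $\ml$. They are distinct, because $\nu_u\equiv u\bmod p$.

By \eqref{perm}, the product $\prod_{u\in U}g_u$ lies in $M_{w\cdot\#U}(\Gamma)$. So (B) gives
\[
\sum_{u\in U}\nu_u\le\frac{w\cdot\#U}{12}\,[\SL(2,\Z):\Gamma_1(M)]\,p(p+1)\le Cp^2\cdot\#U,
\]
with $C$ independent of $p$. At least half of the $\nu_u$ are therefore at most $2Cp^2$, and $\#\pi(f,2Cp^2)\ge(p-1)/4$. Finally, choose $p$ between $\frac12\sqrt{x/2C}$ and $\sqrt{x/2C}$.
\end{proof}

\begin{rmk}
This proof also works for $\ell=2$. For holomorphic forms that are non-constant $\ml$, it gives the bound expected in \cite{BGS}. It does not cover the weakly holomorphic forms treated there.
\end{rmk}

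\section{Siegel modular forms}\label{siegelsec}

\subsection{A descent on the radical}

In this subsection $F$ has level one, degree $n\ge2$ and arbitrary complex coefficients.

Fix $S\in\Lambda_{n-1}^+$, an integer $R\ge1$ and a class $(r_0,\mu_0)\bmod R$. Put $M=R^2$ and
\begin{equation}\label{Sigma}
\Sigma=\{(r,\mu)\equiv(r_0,\mu_0)\bmod R\mid a_F(r,\mu,S)\ne0\}.
\end{equation}
Call $v\in\Q^{n-1}$ a \emph{period} if $\mu^tv\bmod\Z$ is the same for all $(r,\mu)\in\Sigma$.

\begin{lem}\label{shear}
If $v$ is a period and $y=Mv$, then
\[
(r,\mu)\in\Sigma\quad\Longrightarrow\quad(r+\mu^ty+S[y],\ \mu+2Sy)\in\Sigma.
\]
\end{lem}

\begin{proof}
The series $\phi(\tau,z)=\sum_{(r,\mu)\in\Sigma}a_F(r,\mu,S)e(r\tau+\mu^tz)$ is the $S$-th Fourier--Jacobi coefficient of a linear combination of translates $F(Z+B/R)$, with $B$ integral and symmetric. Each translate is invariant under $\begin{psm}1&0\\C&1\end{psm}$ with $C=\mathrm{diag}(M,0,\dots,0)$, since the conjugate of this matrix by $\begin{psm}1&B/R\\0&1\end{psm}$ is integral. With $j=M\tau+1$, this means that
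\begin{equation}\label{jac}
\phi(\tau/j,z/j)=j^k\,e(MS[z]/j)\,\phi(\tau,z).
\end{equation}
As $v$ is a period, $\phi(\tau,z+v)=\varepsilon\phi(\tau,z)$ for a root of unity $\varepsilon$. Replace $z$ in \eqref{jac} by $z+jv=z+\tau y+v$. The factor $\varepsilon$ appears on both sides, and comparison with \eqref{jac} leaves
\[
\phi(\tau,z)=e(MS[v])\,e\bigl(S[y]\tau+2y^tSz\bigr)\,\phi(\tau,z+\tau y).
\]
Now compare the exponents on the two sides.
\end{proof}

For a prime $p$ and a half-integral matrix $T$ of size $n$, define
\[
\rad_p(T)=\{v\in\F_p^n\mid 2Tv=0,\ T[v]=0\},\qquad c_p(T)=\dim\rad_p(T).
\]
This is a subspace, and it is zero if $p\nmid\det(2T)$. If $T=(r,\mu,S)$ and $(0,w)\in\rad_p(T)$, then $w\in\rad_p(S)$. So $c_p(T)\le c_p(S)+1$. In case of equality, $\rad_p(T)$ contains a vector $(1,-w)$, which gives
\begin{equation}\label{parab}
r\equiv S[w],\qquad\mu\equiv2Sw\pmod p\qquad\text{for some }w\in\Z^{n-1}.
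\end{equation}

\begin{prop}\label{descent}
If $a_F(T)\ne0$ for some $T\in\Lambda_n^+$, then there is such a $T$ with $c_p(T)\le1$ for all primes $p$.
\end{prop}

\begin{proof}
Among the $T\in\Lambda_n^+$ with $a_F(T)\ne0$, let $T_0=(r_0,\mu_0,S)$ minimise
\[
\sum_p\max\{c_p(T)-1,0\}.
\]
Suppose that $c_p(T_0)\ge2$ for some $p$. Acting by $\SL(n,\Z)$, we may assume that the first two basis vectors lie in $\rad_p(T_0)$. Then $c_p(T_0)=c_p(S)+1$, and the first row of $2S$ is divisible by $p$.

Choose $R$ prime to $p$, divisible by all other prime factors of $\det(2S)$, and not dividing $\det(2T_0)$. Form $M$ and $\Sigma$ as in \eqref{Sigma}; the set $\Sigma$ contains $(r_0,\mu_0)$. Let $T=(r,\mu,S)$ with $(r,\mu)\in\Sigma$. Then $\det(2T)\equiv\det(2T_0)\not\equiv0\bmod R$, so $T\in\Lambda_n^+$. For primes $p'\mid R$ we have $c_{p'}(T)=c_{p'}(T_0)$. For primes $p'\nmid pR$ we have $c_{p'}(T)\le c_{p'}(S)+1=1$. Minimality now forces $c_p(T)\ge c_p(T_0)=c_p(S)+1$. Thus \eqref{parab} holds for every element of $\Sigma$. In particular, the first entry of $\mu$ is always divisible by $p$.

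\smallskip
\emph{On $\Sigma$, the class of $\mu\bmod p$ determines that of $r$.} By \eqref{parab} and the identity $S[w+u]=S[w]+2w^tSu+S[u]$, it suffices to show that $2Su\equiv0$ implies $S[u]\equiv0\bmod p$ for $u\in\Z^{n-1}$. This is clear for odd $p$, and the following argument covers $p=2$. By \eqref{parab}, $p\mid\mu^tu$ throughout $\Sigma$, so $u/p$ is a period. The first coordinate in Lemma~\ref{shear} is an integer, so $S[Mu/p]\in\Z$. Hence $p\mid S[u]$.

\smallskip
Let $L\subset\Q^{n-1}$ be the line spanned by $S^{-1}(1,0,\dots,0)^t$.

\emph{If $v\in L$ is a period, then so is $Mv/p$.} For $y=Mv$, the substitution of Lemma~\ref{shear} changes only the first entry of $\mu$, which is divisible by $p$ both before and after. So it fixes $\mu\bmod p$, and therefore $r\bmod p$. This says that $\mu^ty+S[y]\in p\Z$ throughout $\Sigma$. Hence $y/p$ is a period.

\smallskip
Start with a non-zero integral vector $v\in L$, which is trivially a period. Then $(M/p)^iv$ is a period for all $i\ge0$. The second coordinate in Lemma~\ref{shear} is integral, so $M(M/p)^i\,2Sv\in\Z^{n-1}$ for all $i$. This is impossible, since $p\nmid M$ and $Sv\ne0$.
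\end{proof}

\subsection{Quantitative results: Siegel modular forms}

Let
\[
\pi_F(x)=\{d_T\le x\mid T\in\Lambda_n^+,\ a_F(T)\nl\}.
\]
Let $\pi_F(x;\mathrm{sf})$ and $\pi_F(x;\mathrm{pr})$ be its subsets of odd square-free numbers and of odd primes.

\begin{thm}\label{main}
Let $F\in M_k^n(\Gamma_1(N))$ be non-singular $\ml$. Then
\begin{align*}
&(a1)\quad\#\pi_F(x)\gg x/(\log x)^{3/4}&&(n\text{ odd}),\\
&(a2)\quad\#\pi_F(x)\gg\sqrt x&&(n\text{ even}),\\
&(b)\quad\ \ \#\pi_F(x;\mathrm{sf})\gg x/(\log x)^{3/4}&&(n\text{ odd},\ N=1,\ \ell\gg_F1),\\
&(c)\quad\ \ \#\pi_F(x;\mathrm{pr})\gg x/\log x&&(n\text{ odd},\ N=1,\ \ell\gg_F1).
\end{align*}
\end{thm}

\begin{proof}
For $n=1$, apply Proposition~\ref{integral} to $F$; in $(b)$ and $(c)$ fix $m_0\ge1$ with $a_F(m_0)\ne0$ and require $\fl\nmid m_0a_F(m_0)$. Now let $n\ge2$.

Choose $T=(r,\mu,S)\in\Lambda_n^+$ with $a_F(T)\nl$. The form $H_\mu$ of \eqref{Hmu} satisfies $a(H_\mu,d_T)=a_F(T)$. Being non-constant, it has positive weight. Since $\pi(H_\mu,x)\subset\pi_F(x)$, part $(a1)$ follows from Proposition~\ref{integral}(i) and part $(a2)$ from Proposition~\ref{half}.

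For $(b)$ and $(c)$, take instead the matrix $T$ of Proposition~\ref{descent}, which does not depend on $\ell$. For every prime $p\mid\det(2T)$, the kernel of $2T\bmod p$ is a line. For odd $p$ this kernel is $\rad_p(T)$. For $p=2$, the map $v\mapsto T[v]$ is linear on the kernel, so the kernel has dimension at most $c_2(T)+1\le2$. That dimension is odd, because $2T\bmod2$ is alternating of odd size.

The group $\SL(n,\Z)$ maps onto the product of the groups $\SL(n,\F_p)$ for these $p$. So we may assume that the first basis vector spans each of the kernels. Then $T=(r,\mu,S)$ with $2S$ invertible modulo each such $p$. Thus $D=\det(2S)$ is odd and prime to $d_T$.

For a character $\psi$ of $(\Z/D\Z)^\times$ put
\[
H^\psi=\sum_{a\in(\Z/D\Z)^\times}\psi(a)H_{a\mu}.
\]
By \eqref{diamond}, $H^\psi$ is a form on $\Gamma_0(D^2)$ with character $\chi_S\psi$. Also $\sum_\psi H^\psi=\varphi(D)H_\mu$, where $\varphi$ is Euler's function. Enlarge $K$ to contain the values of all $\psi$, and assume that
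\begin{equation}\label{good}
\fl\nmid D\,\varphi(D)\,d_T\,a_F(T).
\end{equation}
This excludes finitely many $\ell$. Then $a(H^\psi,d_T)\nl$ for some $\psi$, and $(d_T,D^2\ell)=1$. By \eqref{Hmu} we have $\pi(H^\psi,x)\subset\pi_F(x)$. Parts (ii) and (iii) of Proposition~\ref{integral}, with $m_0=d_T$, now give $(b)$ and $(c)$.
\end{proof}

\begin{rmk}
In \cite{BD}, parts $(a1)$ and $(b)$ have an unspecified exponent $\beta(F)\le3/4$, which is an equivalent statement. The condition $\ell\gg_F1$ is not repeated in the statement of $(c)$ there, but the proof inherits it from $(b)$. It cannot be dropped, since $\Delta(\tau)^\ell\equiv\Delta(\ell\tau)\bmod\ell$. The assumption that $\ell$ is odd is needed in $(a1)$, because $\Delta\bmod2$ is supported on squares.
\end{rmk}

\begin{rmk}
The order $\sqrt x$ in $(a2)$ cannot be improved in general. The theta series of degree $8$ of the lattice $E_8$ is non-singular $\bmod\,\ell$ for $\ell\ge11$, and all its discriminants are squares.
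\end{rmk}

\end{document}
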